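\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of global well-posedness for the radial kinetic equation of capillary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and Tran showed that the viscous kinetic equation for capillary waves has a unique global radial solution in dimensions two and three. We give a short, self-contained proof. On radial functions, the collision operator is $|k|^{3/2}$ times a bilinear map that is controlled by the energy alone, while viscosity damps at the rate $|k|^2$. A single contraction then produces a nonnegative solution in all the required spaces, on a time interval fixed by the energy, with or without hyperviscosity.
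\end{abstract}

\tableofcontents

\section{Introduction}

In wave turbulence theory, a random field of small capillary waves is described by its spectrum $f(t,k)\ge 0$, $k\in\RR^d$. Resonant triads redistribute the energy, and viscosity removes it at large wavenumbers. The resulting model (cf.\ \cite{ZF,PZ,NT}) is
\begin{equation}\label{eq}
\partial_t f+\Gamma f=Q[f],\qquad \Gamma=2\nu\big(|k|^2+\varrho|k|^4\big),
\end{equation}
with $\nu>0$ and $\varrho\ge0$; the physical case is $\varrho=0$. With the surface tension normalized to one, the dispersion law is $\cE_k=|k|^{3/2}$, and
\begin{equation}\label{Q}
Q[f](k)=\iint_{\RR^{2d}}\big[R_{k,k_1,k_2}-R_{k_1,k,k_2}-R_{k_2,k,k_1}\big]\,dk_1dk_2 .
\end{equation}
Here, writing $f=f(k)$ and $f_j=f(k_j)$,
\[
R_{k,k_1,k_2}=4\pi|V_{k,k_1,k_2}|^2\,\delta(k-k_1-k_2)\,\delta(\cE_k-\cE_{k_1}-\cE_{k_2})\,(f_1f_2-ff_1-ff_2),
\]
\begin{equation}\label{V}
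V_{k,k_1,k_2}=\frac{\sqrt{\cE_k\cE_{k_1}\cE_{k_2}}}{8\pi\sqrt2}
\left(\frac{L_{k_1,k_2}}{|k|\sqrt{|k_1||k_2|}}-\frac{L_{k,-k_1}}{|k_2|\sqrt{|k||k_1|}}-\frac{L_{k,-k_2}}{|k_1|\sqrt{|k||k_2|}}\right),
\end{equation}
and $L_{k_1,k_2}=k_1\cdot k_2+|k_1||k_2|$. As usual, $\delta(H(w))\,dw$ is the measure $d\sigma/|\nabla H|$ on $\{H=0\}$.

The equation goes back to Zakharov and Filonenko \cite{ZF}. Its Cauchy problem was first treated by Nguyen and Tran \cite{NT}, who constructed global radial solutions. More recently, Wang \cite{Wang} obtained local solutions of the inviscid equation without radial symmetry, following the work of Pan and Wu \cite{PW} on gravity waves; see also \cite{DIP} for related water wave models. These later works are local in time and need stronger norms of the data, so they do not contain the theorem of \cite{NT}. The purpose of this paper is to give an elementary proof of that theorem.

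\subsection{Main result}

Throughout, $d=2$ or $3$. For $n\ge0$, the space $L^1_n$ is defined by the norm
\[
\|f\|_{L^1_n}=\int_{\RR^d}|f(k)|\,\cE_k^n\,dk .
\]
Thus $L^1_0=L^1$, and $\|f\|_{L^1_1}$ is the energy. Following \cite{NT}, for $N,\vartheta_0>0$ we set
\[
\cS_N=\Big\{f\in L^1_{1/3}\cap L^1_{N+3}\ :\ f\ge0 \text{ is radial},\ \ \|f\|_{L^1_1}+\|f\|_{L^1_{N+3}}\le\vartheta_0\Big\}.
\]
By a \emph{radial solution} on $[0,T]$ we mean a radial function $f\in\cC([0,T];L^1_1)$ such that
\begin{equation}\label{sol}
f(t)=f_0+\int_0^t\big(Q[f]-\Gamma f\big)(s)\,ds
\end{equation}
holds in $L^1$ of every annulus $\{1/j\le|k|\le j\}$. This makes sense because $Q$ maps radial $L^1_1$ functions continuously into $L^1$; see Section \ref{sec:B}. In particular, a radial function of the class \eqref{class} below that satisfies \eqref{eq} for $t>0$ is a radial solution.

\begin{theorem}\label{main}
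Let $\nu>0$, $\varrho\ge0$, $N>0$ and $f_0\in\cS_N\cap L^2(\RR^d)$, and put $M=\|f_0\|_{L^1_1}$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq} has exactly one global radial solution with $f(0)=f_0$. It is nonnegative, and
\begin{equation}\label{class}
f\in\cC\big([0,\infty);L^1_{1/3}\cap L^1_{N+3}\cap L^2\big)\cap\cC^1\big([0,\infty);L^1_N\big).
\end{equation}
\item[(ii)] We have $\|f(t)\|_{L^1_1}\le M$ for all $t\ge0$. For each $n\ge1$ there is a constant $\Lambda_n$, depending only on $n,d,\nu,M$, such that if $f_0\in L^1_n$, then
\begin{equation}\label{mom}
\|f(t)\|_{L^1_n}\le e^{-t}\|f_0\|_{L^1_n}+(1-e^{-t})\Lambda_n,\qquad t\ge0 .
\end{equation}
In particular, $\sup_{t\ge0}\|f(t)\|_{L^1_n}<\infty$.
\item[(iii)] If $\vartheta_0\ge M+\Lambda_{N+3}$, then $f\in\cC([0,\infty);\cS_N\cap L^2)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:theta}
This is \cite[Theorem 1.1]{NT}, with the size of $\vartheta_0$ made explicit. The statement there puts no condition on $\vartheta_0$, but its proof also chooses the $L^1_{N+3}$ bound in terms of the energy. Some condition is necessary for the invariance of $\cS_N$, as Appendix \ref{app} shows. No initial datum is excluded, since $\vartheta_0$ can always be increased without changing $M$ or $\Lambda_{N+3}$.
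\end{remark}

\begin{remark}
The space $L^2$ plays no special role. For every $\varrho\ge0$, the theorem and its proof hold verbatim with $L^1$ in its place.
\end{remark}

Let us compare the two proofs. In \cite{NT}, two families of resonant surfaces are parametrized, and separate a priori bounds are derived for the high moments, the $L^1_{1/3}$ norm and the $L^2$ norm. For $\varrho>0$, the solution comes from an abstract theorem on differential equations in Banach spaces, which requires H\"older, sub-tangent and one-sided Lipschitz conditions. The case $\varrho=0$ is then reached by weak compactness.

Our proof rests on one estimate. For radial $f$ we show that
\begin{equation}\label{key}
Q[f]=\cE_k\,B(f,f),\qquad \|B(g,h)\|_Y\le C_Y\|g\|_{L^1_1}\|h\|_Y ,
\end{equation}
where $Y$ is $L^2$ or any $L^1_n$. Thus $Q$ loses only the weight $|k|^{3/2}$, and the ordinary viscosity $|k|^2$ recovers it. The equation is therefore semilinear, and Banach's fixed point theorem applies. Since only the energy of $g$ enters \eqref{key}, the time of existence depends only on the energy, which does not increase.

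Several ingredients are borrowed. Averaging over angles is classical \cite{ZF,PZ}, and the resulting equation is known to resemble a coagulation--fragmentation equation \cite{Con,ST}. For such equations, Banasiak and Lamb \cite{BL,Ban} absorb an unbounded quadratic term by the smoothing of the linear part, as we do here. Adding a multiple of the loss rate to both sides to keep positivity is an old device of kinetic theory (cf.\ \cite{Ark}). Our $\cE_kB(g,h)$ is the radial form of the linearized operator in \cite{Wang}. That paper also proves a sharper bound on $V$ than Lemma \ref{lem:tri}, which we do not need. The contribution of the present paper is the estimate in \eqref{key} and the observation that it yields the whole theorem. No result of these works is used in the proof.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:geo} reduces $Q$ to one-dimensional integrals and derives the energy identity.
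\item Section \ref{sec:B} proves \eqref{key}.
\item Section \ref{sec:proof} contains the proof of Theorem \ref{main}.
\end{itemize}

\section{Resonant triangles and the energy identity}\label{sec:geo}

We regard radial functions as functions of $x=\cE_k\in(0,\infty)$. In polar coordinates,
\begin{equation}\label{mu}
\int_{\RR^d}F(\cE_k)\,dk=\int_0^\infty F(x)\,\mu(x)\,\frac{dx}{x},\qquad \mu(x)=\tfrac23|\mathbb S^{d-1}|\,x^{2d/3}.
\end{equation}
In particular, $\|f\|_{L^1_1}=\int_0^\infty|f|\mu\,dx$. We shall often use that $\mu$ is increasing.

\subsection{Resonant triangles}

\begin{lemma}\label{lem:tri}
Let $r_1\ge r_2>0$ and $r^{3/2}=r_1^{3/2}+r_2^{3/2}$. Then $r,r_1,r_2$ are the sides of a triangle, and twice its area, denoted by $A$, satisfies
\[
\tfrac12r_1r_2\le A\le r_1r_2 .
\]
If $k=k_1+k_2$ with $|k|=r$ and $|k_j|=r_j$, then $V_{k,k_1,k_2}=V_{k,k_2,k_1}$ depends only on $r_1,r_2$, and
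\[
|V_{k,k_1,k_2}|^2\le C\,r_1^2\,r_2^{5/2}.
\]
\end{lemma}

\begin{proof}
Note that $r_1\le r\le2r_1$. The resonance relation gives
\[
r^2=r^{1/2}\big(r_1^{3/2}+r_2^{3/2}\big)\ge r_1^2+r_2^2,\qquad
r^3=r_1^3+r_2^3+2(r_1r_2)^{3/2}\ge4(r_1r_2)^{3/2}.
\]
Dividing the identity for $r^3$ by $r$, we also get $r^2\le r_1^2+r_2^2+2(r_1r_2)^{3/2}/r$. Hence
\[
0\le\frac{r^2-r_1^2-r_2^2}{2r_1r_2}\le\frac{\sqrt{r_1r_2}}{r}\le4^{-1/3}.
\]
So the triangle exists, the first fraction is the cosine of the angle $\theta$ between $k_1$ and $k_2$, and $A=r_1r_2\sin\theta$ with $\sin\theta\ge\frac12$.

The symmetry of $V$ is clear from \eqref{V}, and the law of cosines expresses $V$ through the side lengths. The three numerators in \eqref{V} are nonnegative, and
\[
L_{k_1,k_2}\le2r_1r_2,\qquad 2L_{k,-k_1}=r_2^2-(r-r_1)^2\le r_2^2,\qquad L_{k,-k_2}\le2rr_2 .
\]
Each of the three fractions in the parentheses of \eqref{V} is therefore at most $3\sqrt{r_2/r_1}$. This gives $|V|^2\le C(rr_1r_2)^{3/2}r_2/r_1\le Cr_1^2r_2^{5/2}$.
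\end{proof}

\begin{lemma}[Radial form of $Q$]\label{lem:rad}
There is a continuous function $W$ on $(0,\infty)^2$ with
\begin{equation}\label{W}
0\le W(x,y)=W(y,x)\le C_0\,\mu(x)\mu(y),\qquad C_0=C_0(d),
\end{equation}
such that, for radial $f$ and wherever the integrals converge absolutely,
\begin{equation}\label{Qrad}
Q[f](x)=\frac{x}{\mu(x)}\Big(\int_0^xP(y,x-y)\,dy-2\int_0^\infty P(x,y)\,dy\Big).
\end{equation}
Here $P(x,y)=W(x,y)\big[f(x)f(y)-f(x+y)\big(f(x)+f(y)\big)\big]$.
\end{lemma}

\begin{proof}
Fix $k\neq0$. For $w\notin\RR k$, let $a=|w|$ and $b=|k-w|$. Let $\phi\in(0,\pi)$ be the angle between $w$ and $k$, and let $\omega\in\mathbb S^{d-2}$ be the direction of the component of $w$ orthogonal to $k$. (When $d=2$, $\mathbb S^0=\{\pm1\}$ carries the counting measure.) Twice the area of the triangle with sides $|k|,a,b$ is $A=|k|a\sin\phi$. At fixed $a$, the law of cosines gives $b\,db=A\,d\phi$. Therefore
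\[
dw=a^{d-1}\sin^{d-2}\!\phi\;da\,d\phi\,d\omega=|k|^{2-d}\,ab\,A^{d-3}\,da\,db\,d\omega .
\]
In terms of $x=|k|^{3/2}$, $y=a^{3/2}$ and $z=b^{3/2}$, this reads
\begin{equation}\label{dw}
dw=\tfrac8{27}|\mathbb S^{d-1}|\,\frac{x}{\mu(x)}\;\big(|k|ab\big)^{1/2}A^{d-3}\;dy\,dz\,d\omega ,
\end{equation}
and the factor $(|k|ab)^{1/2}A^{d-3}$ is symmetric in the three sides. Accordingly, we define
\[
W(x,y)=\tfrac{32\pi}{27}|\mathbb S^{d-1}||\mathbb S^{d-2}|\;|V|^2\,(rr_1r_2)^{1/2}A^{d-3},
\]
where $V$ and $A$ are evaluated on the resonant triangle $r_1=x^{2/3}$, $r_2=y^{2/3}$, $r=(x+y)^{2/3}$. This function is continuous and symmetric. For $r_2\le r_1$, Lemma \ref{lem:tri} gives
\[
W\le C\,r_1^2r_2^{5/2}\cdot r_1r_2^{1/2}\cdot(r_1r_2)^{d-3}=C(r_1r_2)^d,
\]
which is \eqref{W}.

It remains to integrate the delta functions. By Lemma \ref{lem:tri}, the resonant surfaces meet the line $\RR k$ only where one wavenumber vanishes, so we may use the coordinates \eqref{dw} on them. In the first term of \eqref{Q}, put $k_1=w$ and $k_2=k-w$. The remaining delta function is $\delta(x-y-z)$, and integration in $z$ and $\omega$ gives the first term of \eqref{Qrad}. In the second term of \eqref{Q}, put $k_2=-w$ and $k_1=k-w$. The delta function is now $\delta(z-x-y)$, and we obtain $-\frac{x}{\mu(x)}\int_0^\infty P(x,y)\,dy$. The third term equals the second after exchanging $k_1$ and $k_2$.
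\end{proof}

\subsection{Energy identity}

\begin{corollary}\label{cor:en}
If $f\in L^1_1\cap L^1_2$ is radial, then $\int_{\RR^d}Q[f]\,\cE_k\,dk=0$.
\end{corollary}

\begin{proof}
Let $u=\mu|f|$, so that $u$ and $xu$ are integrable on $(0,\infty)$. By \eqref{W},
\[
|P(x,y)|\le C_0\big[u(x)u(y)+u(x+y)\big(u(x)+u(y)\big)\big].
\]
Hence $(x+y)P$ is integrable on $(0,\infty)^2$. By \eqref{mu}, \eqref{Qrad} and Fubini's theorem, the integral in question equals $\iint[(x+y)-2x]P(x,y)\,dxdy$. This vanishes because $P$ is symmetric.
\end{proof}

\section{Weighted estimate of the collision operator}\label{sec:B}

For radial $g$ and $h$, define
\begin{align*}
B(g,h)(x)&=\frac2{\mu(x)}\int_0^{x/2}W(y,x-y)\,g(y)h(x-y)\,dy\\
&\quad+\frac2{\mu(x)}\int_0^\infty W(x,y)\,g(y)h(x+y)\,dy-\ell_g(x)h(x),
\end{align*}
where
\[
\ell_g(x)=\frac2{\mu(x)}\int_0^xW(y,x-y)\,g(y)\,dy+\frac2{\mu(x)}\int_0^\infty W(x,y)\big[g(y)-g(x+y)\big]\,dy .
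\]
Expanding \eqref{Qrad} and using the symmetry $y\leftrightarrow x-y$ in its first integral, we find
\[
Q[f]=x\,B(f,f).
\]

\begin{lemma}\label{lem:B}
Let $1\le p<\infty$, and let $\psi>0$ be a nondecreasing function on $(0,\infty)$ with $\psi(2x)\le D\psi(x)$. Then
\begin{equation}\label{Bpsi}
\|\psi B(g,h)\|_{L^p(dx)}\le10C_0D\,\|g\|_{L^1_1}\,\|\psi h\|_{L^p(dx)} .
\end{equation}
Moreover, for $0\le f\in L^1_1$,
\begin{equation}\label{Bpos}
B(f,f)\ge-6C_0\|f\|_{L^1_1}\,f .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{W} and the monotonicity of $\mu$, both $W(y,x-y)/\mu(x)$ and $W(x,y)/\mu(x)$ are at most $C_0\mu(y)$. Since also $\mu(y)\le\mu(x+y)$, we get
\[
|\ell_g(x)|\le6C_0\|g\|_{L^1_1}.
\]
The two integrals in $B(f,f)$ are nonnegative when $f\ge0$, so \eqref{Bpos} follows.

Next, let $H=\psi|h|$, extended by zero to the negative axis. We have $\psi(x)\le D\psi(x-y)$ for $y\le x/2$, and $\psi(x)\le\psi(x+y)$ for all $y>0$. Hence
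\begin{align*}
\psi(x)|B(g,h)(x)|&\le2C_0\int_0^\infty\mu(y)|g(y)|\big[DH(x-y)+H(x+y)\big]\,dy\\
&\quad+6C_0\|g\|_{L^1_1}H(x).
\end{align*}
Minkowski's inequality gives \eqref{Bpsi}, as $D\ge1$. The same bound shows that the integrals defining $B$ converge absolutely for almost every $x$ when the right side of \eqref{Bpsi} is finite.
\end{proof}

By \eqref{mu}, the $L^1_n$ norm corresponds to $p=1$ and $\psi=x^{n-1}\mu$, and the $L^2$ norm to $p=2$ and $\psi=(\mu/x)^{1/2}$. Since $d\ge2$, these weights are constant multiples of positive powers of $x$. We have thus proved
\begin{equation}\label{BY}
\|B(g,h)\|_Y\le C_Y\|g\|_{L^1_1}\|h\|_Y\qquad\text{for }Y=L^2\text{ and }Y=L^1_n,\ n\ge0 .
\end{equation}
In particular, on radial functions, $Q$ is continuous from $L^1_1\cap L^1_{n+1}$ to $L^1_n$ for every $n\ge0$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $X$ be the Banach space of radial functions in $L^2\cap L^1_{N+3}$, with the sum of the two norms. The Cauchy--Schwarz inequality on $\{|k|\le1\}$ gives the continuous embeddings
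\begin{equation}\label{emb}
X\subset L^1_n,\qquad 0\le n\le N+3 .
\end{equation}

Let $\lambda\ge0$, and write \eqref{eq} as
\[
\partial_tf+(\Gamma+\lambda x)f=x\,G(f),\qquad G(f)=B(f,f)+\lambda f .
\]
On each annulus, $\Gamma+\lambda x$ is a bounded multiplier. By variation of constants, a radial $f\in\cC([0,T];L^1_1)$ is therefore a solution if and only if $f=\Phi_\lambda[f]$, where
\begin{equation}\label{duh}
\Phi_\lambda[f](t)=e^{-t(\Gamma+\lambda x)}f_0+\int_0^tx\,e^{-s(\Gamma+\lambda x)}\,G\big(f(t-s)\big)\,ds .
\end{equation}
Since $\Gamma\ge2\nu x^{4/3}$ and $u^{3/4}e^{-2u}\le1$ for $u\ge0$, we have
\begin{equation}\label{smooth}
0\le x\,e^{-s(\Gamma+\lambda x)}\le(\nu s)^{-3/4},\qquad
\eta(T):=\int_0^T(\nu s)^{-3/4}\,ds=4\nu^{-3/4}T^{1/4}.
\end{equation}
Let $Y$ be $L^1_1$ or $X$. By \eqref{smooth} and dominated convergence, the integral in \eqref{duh}, viewed as a linear operator acting on $G(f)$, maps $\cC([0,T];Y)$ into itself with norm at most $\eta(T)$. For $f_0\in Y$, the first term of \eqref{duh} also lies in $\cC([0,T];Y)$, and it is bounded pointwise by $|f_0|$.

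\subsection{Local existence and uniqueness}

\begin{proposition}\label{prop:loc}
For each $M>0$ there is $T>0$, depending only on $M,N,d,\nu$, with the following property. For every $0\le f_0\in X$ with $\|f_0\|_{L^1_1}\le M$, there is a nonnegative radial solution $f\in\cC([0,T];X)$.
\end{proposition}

\begin{proof}
Choose $\eps>0$ with $\eps\|f_0\|_X\le M$, and equip $X$ with the equivalent norm
\[
\|h\|_*=\|h\|_{L^1_1}+\eps\|h\|_X .
\]
Then $\|f_0\|_*\le2M$. By \eqref{BY},
\[
\|B(g,h)\|_*\le C_1\|g\|_{L^1_1}\|h\|_*\le C_1\|g\|_*\|h\|_* ,
\]
with a constant $C_1\ge6C_0$ that depends on $d$ and $N$, but \emph{not on} $\eps$. Set $\lambda=3C_1M$, define $T$ by $\eta(T)=1/(9\lambda)$, and consider the complete metric space
\[
\mathcal K=\Big\{f\in\cC([0,T];X)\ :\ f\ge0,\ \ \sup_{[0,T]}\|f\|_*\le3M\Big\}.
\]
For $f\in\mathcal K$, \eqref{Bpos} gives $G(f)\ge0$, and hence $\Phi_\lambda[f]\ge0$. On the ball $\|f\|_*\le3M$, the map $G$ is Lipschitz with constant $6C_1M+\lambda=3\lambda$, and $G(0)=0$. As $3\lambda\eta(T)=\frac13$, we obtain for $f,g\in\mathcal K$
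\[
\sup_{[0,T]}\|\Phi_\lambda[f]\|_*\le2M+\tfrac13\cdot3M,\qquad
\sup_{[0,T]}\|\Phi_\lambda[f]-\Phi_\lambda[g]\|_*\le\tfrac13\sup_{[0,T]}\|f-g\|_* .
\]
Thus $\Phi_\lambda$ is a contraction of $\mathcal K$, and its fixed point is the required solution.
\end{proof}

For uniqueness, let $f$ and $g$ be radial solutions on $[0,T_0]$ with the same datum, both bounded in $L^1_1$ by $K$. Using \eqref{duh} with $\lambda=0$, and \eqref{BY} with $Y=L^1_1$, we get
\[
\sup_{[0,\tau]}\|f-g\|_{L^1_1}\le CK\eta(\tau)\sup_{[0,\tau]}\|f-g\|_{L^1_1},\qquad \tau\le T_0 .
\]
Hence $f=g$ on $[0,\tau]$ as soon as $CK\eta(\tau)<1$. Finitely many such steps cover $[0,T_0]$.

\subsection{Global existence and regularity}\label{sec:glob}

Let $f_0$ be as in the theorem. If $M=0$, the solution is $f=0$, so assume $M>0$ and let $f$ be given by Proposition \ref{prop:loc}. Since $f\in\cC([0,T];L^1_1\cap L^1_2)$ by \eqref{emb}, we have $Q[f]\in\cC([0,T];L^1_1)$. Dropping the term $-\Gamma f\le0$ in \eqref{sol} gives
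\[
0\le f(t)\le f_0+\int_0^tQ[f](s)\,ds .
\]
We integrate this against $\cE_k$ and use Corollary \ref{cor:en} to obtain
\begin{equation}\label{en}
\|f(t)\|_{L^1_1}\le M .
\end{equation}
Proposition \ref{prop:loc} therefore applies to $f(T)$ with the same $M$, and so with the same $T$. Repeating this, we get a nonnegative global solution $f\in\cC([0,\infty);X)$ that satisfies \eqref{en} for all $t$.

By \eqref{emb} and \eqref{BY}, both $Q[f]$ and $\Gamma f=2\nu(x^{4/3}+\varrho x^{8/3})f$ are continuous in time with values in $L^1_n$ whenever $0\le n\le N+\frac13$. Thus \eqref{sol} gives
\begin{equation}\label{C1}
f\in\cC^1\big([0,\infty);L^1_n\big),\qquad 0\le n\le N+\tfrac13 .
\end{equation}
Together with \eqref{emb}, this proves (i).

\subsection{Propagation of moments}

Let $n\ge1$ and $f_0\in L^1_n$. For $j\ge1$, put
\[
\varphi(x)=\min(x,j)^n,\qquad m(t)=\int_{\RR^d}f(t)\,\varphi\,dk .
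\]
Since $\varphi$ is bounded, $m$ is of class $\cC^1$ by \eqref{C1}. The weight $\psi=\varphi\mu$ satisfies the hypotheses of Lemma \ref{lem:B} with $D=2^{n+2d/3}$, for every $j$. Setting $\beta=10C_0DM$, we deduce from \eqref{mu}, \eqref{Bpsi} and \eqref{en} that
\[
\int_{\RR^d}|Q[f]|\,\varphi\,dk=\|\psi B(f,f)\|_{L^1(dx)}\le\beta\|\psi f\|_{L^1(dx)}=\beta\int_{\RR^d}x\,\varphi f\,dk .
\]
Using $\Gamma\ge2\nu x^{4/3}$, $\varphi\le x^n$ and \eqref{en} once more, we find
\[
m'+m\le\int_{\RR^d}\big(1+\beta x-2\nu x^{4/3}\big)\varphi f\,dk\le\Lambda_n,
\]
where
\[
\Lambda_n:=M\,\sup_{x>0}\,x^{n-1}\big(1+\beta x-2\nu x^{4/3}\big)_+<\infty .
\]
Hence $m(t)\le e^{-t}m(0)+(1-e^{-t})\Lambda_n$. Letting $j\to\infty$, monotone convergence gives \eqref{mom}, and (ii) is proved.

Finally, we add \eqref{en} to \eqref{mom} with $n=N+3$ and use $f_0\in\cS_N$:
\[
\|f(t)\|_{L^1_1}+\|f(t)\|_{L^1_{N+3}}\le e^{-t}\vartheta_0+(1-e^{-t})\big(M+\Lambda_{N+3}\big).
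\]
This gives (iii) and completes the proof of Theorem \ref{main}.\qed

\appendix
\section{Appendix: The constant $\vartheta_0$ cannot be arbitrary}\label{app}

This appendix justifies Remark \ref{rem:theta} and is not used in the proof. Let $n=N+3$, and let $g$ be the indicator function of $\{1\le x\le1+\tau\}$. As in Corollary \ref{cor:en}, with $P$ formed from $g$,
\begin{align*}
\int_{\RR^d}Q[g]\,\cE_k^n\,dk&=\iint\big[(x+y)^n-x^n-y^n\big]P(x,y)\,dxdy\\
&=\tau^2\big[(2^n-2)W(1,1)+o(1)\big]\qquad\text{as }\tau\to0 .
\end{align*}
Indeed, the main term comes from $g(x)g(y)$. The term $g(x+y)g(x)$ is supported in $[1,1+\tau]\times(0,\tau]$, where $W=o(1)$ by \eqref{W}, and the term $g(x+y)g(y)$ is symmetric to it. For $r_1=r_2=1$, the expression in parentheses in \eqref{V} equals $2+2^{-1/3}-2^{4/3}>0$, so $W(1,1)>0$. Fix $\tau$ so small that the integral is positive.

Let $f$ be the solution with datum $f_0=\alpha g$, $\alpha>0$. This datum has all moments, so \eqref{C1} holds for every exponent, and
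\begin{align*}
\frac{d}{dt}\Big|_{t=0}\big(\|f\|_{L^1_1}+\|f\|_{L^1_n}\big)
=\alpha^2\int_{\RR^d} Q[g]\,\cE_k^n\,dk-\alpha\int_{\RR^d}\Gamma g\,(\cE_k+\cE_k^n)\,dk .
\end{align*}
This is positive for large $\alpha$. With $\vartheta_0=\|f_0\|_{L^1_1}+\|f_0\|_{L^1_n}$, the solution thus starts in $\cS_N\cap L^2$ and leaves $\cS_N$ at once.

\end{document}
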